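\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[enableskew]{youngtab}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newtheorem*{note}{Note}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ze}{\zeta}
\newcommand{\T}{\mathcal{T}}
\newcommand{\SP}{\#\mathsf{P}}

\begin{document}

\title[Kronecker coefficients beyond two rows]{Combinatorial Interpretations for the
Coefficients in the Kronecker Product $s_\mu*s_\la$ when $\mu$ has More than Two Rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
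We give two positive combinatorial rules for the Kronecker coefficient
$g_{\la,\mu,\nu}$. The first applies when $\mu$ has three rows and $\la_1$ or
$\ell(\la)$ is at least $2\mu_2+\mu_3-1$. It covers all $\la,\nu\vdash n$ when
$n>(2\mu_2+\mu_3-2)^2$, and for $\mu_3=0$ it is the rule of Ballantine and Orellana.
The second allows $\mu_1$ and $\mu_2$ to be arbitrary. If $t=\mu_3+\mu_4+\cdots$ and
$\la_1>t+\mu_3+\max\{\nu_1,\la_2+\mu_3\}$, it removes the first two rows of $\mu$
without introducing signs. In this range we obtain positive rules for all $\mu$ with
four rows and for all double hooks. When $t=o(\sqrt n)$, the range contains almost all
pairs $\{\la,\nu\}$. Relaxing either inequality by a constant factor would settle the
unrestricted three row problem, which remains open.
\end{abstract}

\maketitle

\section*{Introduction}

For a partition $\la$ of $n$, write $\chi^\la$ for the corresponding irreducible
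character of the symmetric group $S_n$. The \emph{Kronecker coefficient}
$g_{\la,\mu,\nu}$ is the multiplicity of $\chi^\nu$ in the pointwise product
$\chi^\la\chi^\mu$. In terms of Schur functions,
$$s_\la*s_\mu=\sum_{\nu\vdash n}g_{\la,\mu,\nu}\,s_\nu .$$
It is an old problem to describe these non-negative integers by a rule without
cancellation. A precise form of the problem asks whether computing them belongs to the
counting class $\SP$.

Few rules are known in which one partition is restricted and the other two are
essentially free. Ballantine and Orellana \cite{bo} treated $\mu=(n-p,p)$ when $\la_1$
or $\ell(\la)$ is at least $2p-1$, by counting Kronecker tableaux. Blasiak \cite{bl}
settled the case where $\mu$ is a hook, and Liu \cite{liu} simplified his rule. Bowman,
De Visscher and Enyang \cite{bde} treated the stable coefficients of co-Pieri triples.
Very recently, Lauda and Panova \cite{lp} settled the case where $\mu$ has two rows,
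with no condition on $\la$ and $\nu$. They combined an identity of Kirillov \cite{ki},
the rigged configurations of Kirillov, Schilling and Shimozono \cite{kss}, and the
marked trees of Pak, Panova and Swanson \cite{pps}.

Our aim is to go beyond two rows. The first main result, Theorem~\ref{T:three}, is a
positive rule for $\mu=(\mu_1,\mu_2,\mu_3)$ and arbitrary $\nu$, valid when
\begin{equation}\label{E:H1}
\max\{\la_1,\ell(\la)\}\ \geq\ 2\mu_2+\mu_3-1 .
\end{equation}
For $\mu_3=0$, both the hypothesis and the rule are those of \cite{bo}. For stable
coefficients, a three row rule can be deduced from \cite{lp} and a formula of Littlewood
\cite{li}. Condition \eqref{E:H1} does not require stability: for instance, $\la$ may be
a rectangle or a staircase.

In the second main result, Theorem~\ref{T:tail}, the partition $\mu$ has any number of
rows, and $\mu_1$ and $\mu_2$ do not enter the hypothesis. Put
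$\tau=(\mu_3,\mu_4,\ldots)$ and assume that
\begin{equation}\label{E:H2}
\la_1\ >\ |\tau|+\mu_3+\max\{\nu_1,\ \la_2+\mu_3\}.
\end{equation}
We write $g_{\la,\mu,\nu}$ as a linear combination of Kronecker coefficients with one
index contained in $\tau$. The coefficients of this combination count explicit objects.
Thus, in the range \eqref{E:H2}, each of the known rules for hooks, two row shapes and
two column shapes extends to shapes with two more rows on top.

Following \cite{ki,lp,pps}, we work with sums of products of Gaussian polynomials that
have a common center. We start from the fermionic formula for fusion products
\cite{ak,aks}. The new step is to carry out, term by term in such sums, the subtractions
caused by the additional rows of $\mu$. For \eqref{E:H1} this is done with an injection
between sets of Kronecker tableaux. For \eqref{E:H2} we show that every term contains a
factor which is a skew Schur polynomial in two variables, and that these factors cancel
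the signs exactly.

As applications we obtain a rule for all $\la$ and $\nu$ when $\mu$ has three rows and
$n>(2\mu_2+\mu_3-2)^2$. We also obtain a rule for almost all $\la$ and $\nu$ when $\mu$
has four rows or is a double hook and $|\tau|=o(\sqrt n)$. We do not obtain a rule for
all triples in which $\mu$ has three rows. We show, however, that this problem is
equivalent to weakening \eqref{E:H1} or \eqref{E:H2} for three row shapes by any
constant factor.

Section~1 fixes the notation and states the results that we quote. Section~2 contains
two positivity theorems for Kronecker products in two variables. The two rules are
proved in Section~3, and Section~4 gives the applications.

\section{Preliminaries and Notation}

For symmetric functions we refer to \cite[Chap.~I]{mac}. Partitions are padded with
zeros. We write $\la'$ for the conjugate of $\la$ and $\bar\la=(\la_2,\la_3,\ldots)$.
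The $i$-th unit vector is $e_i$, and $\al^-=\al-e_1$, $\al^{--}=\al-2e_1$. A quantity
indexed by a sequence that is not a partition is zero. We put $a_+=\max\{a,0\}$.

Square brackets denote plethystic substitution and $\Omega=\sum_{k\ge0}h_k$. Thus
$\Omega[XY]=\sum_\la s_\la[X]s_\la[Y]$ and $\Omega[-X]=1/\Omega[X]$. For any alphabet
$X$,
\begin{equation}\label{E:inner}
(f*g)[X]=\langle f[XY],g[Y]\rangle ,
\end{equation}
where the Hall inner product is taken in $Y$. Let
$\Delta(x)=\prod_{i<j}(1-x_j/x_i)$. If $f$ is a symmetric polynomial in at least
$\ell(\mu)$ variables, the coefficient of $s_\mu$ in $f$ equals the coefficient of
$x^\mu$ in $\Delta(x)f$. The coefficient $g_{\la,\mu,\nu}$ is symmetric in its indices,
and it does not change when two of them are conjugated. Murnaghan's inequality
\cite[Theorem~2.9.22]{jk} states that
\begin{equation}\label{E:mur}
g_{\al,\pi,\ga}\neq0\quad\Longrightarrow\quad \al_1+\ga_1\le|\pi|+\pi_1 .
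\end{equation}

Let $W$ be the alphabet $q+q^{-1}$, and for $k,P,h\geq 0$ put
$$[k]=\frac{q^k-q^{-k}}{q-q^{-1}},\qquad
G(P,h)=G(h,P)=\prod_{i=1}^h\frac{[P+i]}{[i]}.$$
A Laurent polynomial $f$ with $f(q)=f(q^{-1})$ is a linear combination of
$[1],[2],\ldots$, and we denote the coefficient of $[r+1]$ by $\langle f\rangle_r$. If
$f(x_1,x_2)$ is a symmetric Laurent polynomial, homogeneous of degree $a+b$ with
$a\ge b$, then the coefficient of $x_1^ax_2^b$ in $(1-x_2/x_1)f$ is
$\langle f(q,q^{-1})\rangle_{a-b}$.

A \emph{Gaussian product} is a product $\Gamma=\prod_iG(P_i,h_i)$ with $P_i\ge0$ and
$h_i\ge1$. We recall from \cite{pps,lp} what $\langle\Gamma\rangle_r$ counts. For a
partition $\rho$, let $m_j(\rho)$ be the number of parts equal to $j$, and let
$Q(\rho,j)=\sum_i\min\{\rho_i,j\}$. A \emph{tree of type} $(P,1)$ is a leaf of width
$P$. For $h\geq2$, a tree of type $(P,h)$ consists of a root labelled by a partition
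$\rho\vdash h$ and, for each distinct part $j$ of $\rho$, a tree of type
$(j(P+2)-2Q(\rho,j),\,m_j(\rho))$. There are no trees with $P<0$. A \emph{forest on}
$\Gamma$ has one tree of type $(P_i,h_i)$ for each $i$. If its leaves have widths
$d_1,\ldots,d_s$ from left to right, an \emph{$r$-marking} is a sequence
$0=H_0,H_1,\ldots,H_s=r$ such that
$$H_i\in\{\,|H_{i-1}-d_i|,\ |H_{i-1}-d_i|+2,\ \ldots,\ H_{i-1}+d_i\,\}.$$
By the identity of O'Hara and Zeilberger \cite{oh,ze} and the Clebsch--Gordan rule,
$\langle\Gamma\rangle_r$ is the number of $r$-marked forests on $\Gamma$. An $r$-marked
forest on a given sum of Gaussian products is a choice of a summand together with an
$r$-marked forest on it.

\begin{definition}
Let $w=(w_a)$ and $\be=(\be_a)$ be finitely supported integer sequences indexed by
$a\in\mathbb Z$. A \emph{configuration of type} $(w,\be)$ is a sequence $\rho=(\rho^a)$
of partitions with $|\rho^a|=\be_a$. We write $Q_a(j)=Q(\rho^a,j)$ and define the
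\emph{vacancy numbers}
$$P_a(j)=jw_a+Q_{a-1}(j)-2Q_a(j)+Q_{a+1}(j).$$
The configuration is \emph{admissible} if $P_a(j)\geq0$ whenever $j$ is a part of
$\rho^a$. Its weight is then the Gaussian product
$$\Gamma(\rho)=\prod_a\ \prod_{j:\,m_j(\rho^a)>0}G\bigl(P_a(j),m_j(\rho^a)\bigr).$$
\end{definition}

\begin{note}
If $w_a\geq0$ and $\rho$ is admissible, then $P_a(j)\geq0$ for all $j\geq0$. Indeed,
$P_a(0)=0$, the function $P_a$ is concave at every $j\geq 1$ that is not a part of
$\rho^a$, and it is weakly increasing from the largest part on.
\end{note}

Finally we recall the fusion product of Feigin and Loktev \cite{fl}. Let $\mathfrak g$
be a simple Lie algebra of type $A$. Its simple roots $\theta_a$ and fundamental weights
$\omega_a$ are indexed by an interval $I\subset\mathbb Z$, and $(C_{ab})$ is its Cartan
matrix. Let $\mathfrak g\otimes\mathbb C[z]$ act on irreducible $\mathfrak g$-modules
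$V_1,\ldots,V_s$ by evaluation at distinct points $c_1,\ldots,c_s$. Their tensor product
is generated under $\mathfrak n^-\otimes\mathbb C[z]$ by the product $\mathbf v$ of the
highest weight vectors, so it is filtered by the degree in $z$. The associated graded
module $\mathbb V=\bigoplus_d\mathbb V_d$ is the \emph{fusion product}. The following
theorem is due to Ardonne, Kedem and Stone \cite{aks,ak} and rests on \cite{kss}. Our
normalization is that of \cite{na}.

\begin{theorem}\label{T:fusion}
Let $w$ and $\be$ be non-negative and supported on $I$, and let $K\geq\max_a\be_a$ be a
positive integer. Let $\mathbb V$ be the fusion product of $w_a$ copies of
$V(K\omega_a)$, for $a\in I$. If $\Lambda=\sum_a(Kw_a\omega_a-\be_a\theta_a)$ is
dominant, then
$$\sum_d[\mathbb V_d:V(\Lambda)]\,v^{-d}
=\sum_\rho v^{c(\rho)}\prod_{a,j}\binom{P_a(j)+m_j(\rho^a)}{m_j(\rho^a)}_{\!v}.$$
The sum is over the admissible configurations of type $(w,\be)$, the factors are the
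usual Gaussian polynomials in $v$, and
$$c(\rho)=\frac12\sum_{a,b,j,k}C_{ab}\min\{j,k\}\,m_j(\rho^a)\,m_k(\rho^b)
-\sum_aw_a\be_a.$$
\end{theorem}

The definitions give $c(\rho)+\frac12\sum P_a(j)m_j(\rho^a)=-\frac12\sum w_a\be_a$. With
$v=q^{-2}$ the theorem therefore reads
\begin{equation}\label{E:fusion}
\sum_d[\mathbb V_d:V(\Lambda)]\,q^{2d}=q^{\sum_aw_a\be_a}\sum_\rho\Gamma(\rho).
\end{equation}

\section{Two Positivity Theorems}

In this section we study the Laurent polynomials
$$A(\al,\ze,\eta)=\langle s_\al[WY]\,s_\ze[Y],\,s_\eta[Y]\rangle,\qquad
F_{\al,\ga}=(s_\al*s_\ga)[W]=A(\al,\emptyset,\ga).$$
We show that certain differences of the $F_{\al,\ga}$ are sums of Gaussian products
(Theorem~\ref{T:diff}), and that $A(\al,\ze,\eta)$ decomposes positively when $\al$ has
a long first row (Theorem~\ref{T:factor}).

Fix $m\geq0$ and partitions with $\ell(\ze)\le m$ and $|\al|+|\ze|=|\eta|$. Let
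$\mathcal C(\al,\ze,\eta)$ be the set of admissible configurations of type $(w,\be)$,
where $w=e_0+2e_m$ and
$$\be_{-i}=\sum_{k>i}\al_k\quad(i\ge0),\qquad
\be_{m-i}=|\al|+\sum_{k>i}\ze_k\quad(0\le i\le m),\qquad
\be_{m+i}=\sum_{k>i}\eta_k\quad(i\geq0).$$
For $m=0$ the next proposition is \cite[Theorem~5.3]{lp}, which goes back to \cite{ki}.

\begin{prop}\label{P:ferm}
We have $A(\al,\ze,\eta)=\sum_{\rho\in\mathcal C(\al,\ze,\eta)}\Gamma(\rho)$.
\end{prop}

\begin{proof}
Choose $l>\max\{\ell(\al),\ell(\eta)\}$, let $I=[1-l,\,m+l-1]$, and let
$K>2\max_a\be_a$. The weight $\Lambda$ of Theorem~\ref{T:fusion} is dominant because
$\al,\ze,\eta$ are partitions. For a positive root $\theta=\theta_a+\cdots+\theta_b$, put
$w(\theta)=w_a+\cdots+w_b$, and let $f_\theta$ be a root vector of weight $-\theta$. We
divide every character by its highest term, and we disregard all monomials in which some
$e^{-\theta_a}$ has exponent greater than $K$.

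The module $V(K\omega_a)$ is the quotient of a parabolic Verma module by the submodule
generated by a vector of weight $K\omega_a-(K+1)\theta_a$. With our conventions its
character is $\prod(1-e^{-\theta})^{-1}$, taken over the positive roots that involve
$\theta_a$. So the ungraded character of $\mathbb V$ is
$\prod_\theta(1-e^{-\theta})^{-w(\theta)}$.

The element $f_\theta$ kills the highest weight vectors of all but $w(\theta)$ of the
tensor factors. If a polynomial $p(z)$ vanishes at the corresponding $w(\theta)$ points
$c_i$, then $f_\theta\otimes p(z)$ kills $\mathbf v$. Hence, in $\mathbb V$, the element
$f_\theta\otimes z^i$ kills $\mathbf v$ for all $i\geq w(\theta)$. By the
Poincar\'e--Birkhoff--Witt theorem, $\sum_dq^{2d}\operatorname{ch}\mathbb V_d$ is bounded
above, coefficient by coefficient, by
$$\prod_\theta\ \prod_{i=0}^{w(\theta)-1}(1-q^{2i}e^{-\theta})^{-1}.$$
The two series agree at $q=1$, so they are equal.

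To extract the multiplicity of $V(\Lambda)$, multiply by
$\prod_\theta(1-e^{-\theta})$. Put $\epsilon_\theta=q^{w(\theta)}e^{-\theta}$. According
as $w(\theta)=0,1,2,3$, the root $\theta$ now contributes the factor
$$1-\epsilon_\theta,\qquad 1,\qquad (1-\epsilon_\theta)^{-1},\qquad
(1-q\epsilon_\theta)^{-1}(1-q^{-1}\epsilon_\theta)^{-1}.$$
By \eqref{E:fusion}, $\sum_\rho\Gamma(\rho)$ is the coefficient of
$\prod_a\epsilon_{\theta_a}^{\be_a}$ in the product of these factors. Label the gaps in
the list
$$u_l^{-1},\ldots,u_1^{-1},\ x_m^{-1},\ldots,x_1^{-1},\ y_1,\ldots,y_l$$
by the elements of $I$, in order. Replace $\epsilon_{\theta_a}$ by the entry after gap
$a$ divided by the entry before it. The product becomes
$\Delta(u)\Delta(x)\Delta(y)\,\Omega[WUY]\,\Omega[XY]$, and the monomial becomes
$u^\al x^\ze y^\eta$. By the Cauchy identity its coefficient is $A(\al,\ze,\eta)$.
\end{proof}

\begin{lemma}\label{L:arms}
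Let $\rho\in\mathcal C(\al,\ze,\eta)$. For all $i\geq1$ and $j\geq0$,
$$Q_{m+i-1}(j)-Q_{m+i}(j)\geq\min\{j,\eta_i\},\qquad
Q_{1-i}(j)-Q_{-i}(j)\geq\min\{j,\al_i\}.$$
Consequently no part of $\rho^{m+i-1}$ exceeds $\eta_i$, and no part of $\rho^{1-i}$
exceeds $\al_i$. The two inequalities are equalities when $j\geq\eta_i$ and
$j\geq\al_i$, respectively.
\end{lemma}

\begin{proof}
The two cases are alike, so we treat $E_i(j)=Q_{m+i-1}(j)-Q_{m+i}(j)$. Suppose that the
inequalities hold for some $j$ and all $i$. If $\eta_i\le j$, summing them over
$i,i+1,\ldots$ gives $Q_{m+i-1}(j)\geq\be_{m+i-1}$. Then no part of $\rho^{m+i-1}$
exceeds $j$. This proves the last two assertions once the first is known.

We prove the inequalities by induction on $j$. The case $j=0$ is trivial. Let $j\geq1$
and $r=\eta'_j$. By the previous paragraph, applied to $j-1$, the partitions $\rho^a$
with $a\geq m+r$ have no part $\geq j$. So $E_i(j)=\eta_i$ for $i>r$. Now let $r\geq1$.
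If $\rho^{m+r-1}$ has a part $\geq j$, then $E_r(j)\geq E_r(j-1)+1\geq j$. If it has
none, then $E_r(j)=\eta_r\geq j$. Since $E_i(j)-E_{i+1}(j)=P_{m+i}(j)\geq0$, we get
$E_i(j)\geq j$ for all $i\le r$.
\end{proof}

We use the lemma to rewrite the formula for $F_{\al,\ga}$ so that its dependence on the
first rows is visible. The exchange of multiplicities and vacancy numbers below is the
transposition of configurations in \cite{kss}. The form of the result was suggested by
the monopole formula of \cite{chz}.

\begin{definition}
Let $|\al|=|\ga|$. Consider a sequence $x=(x^1,x^2,\ldots)$ in which $x^k$ is a multiset
of $k$ integers from the interval $[-\al_{k+1},\ga_{k+1}]$, with sum
$\sum_{i\le k}(\al_i-\ga_i)$. Put $S_0=0$, $S_k(a)=\sum_{y\in x^k}(y-a)_+$, and
$$\pi_k(a)=\ga_k-\ga_{k+1}+2S_k(a)-S_{k-1}(a)-S_{k+1}(a).$$
We call $x$ a \emph{pattern of type} $(\al,\ga)$ if $\pi_k(a)\geq0$ for all $k$ and all
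$a\in x^k$. Its weight is $\Gamma(x)=\prod G(\pi_k(a),h)$, with one factor for each $k$
and each distinct element $a$ of $x^k$, where $h$ is the multiplicity of $a$ in $x^k$.
The factors with $k>\max\{\ell(\al),\ell(\ga)\}$ equal $1$ and are omitted.
\end{definition}

\begin{prop}\label{P:pattern}
We have $F_{\al,\ga}=\sum_x\Gamma(x)$, summed over the patterns of type $(\al,\ga)$.
\end{prop}

\begin{proof}
Since $F_{\al,\ga}=F_{\al',\ga'}$, it suffices to give a weight preserving bijection from
$\mathcal C(\al',\emptyset,\ga')$, with $m=0$, to the patterns. Let $\rho$ be such a
configuration and let $k\geq1$. The function $a\mapsto Q_a(k)+3ka_+$ has second
differences $P_a(k)\geq0$. It vanishes for $a\ll0$ and equals $3ka$ for $a\gg0$. Let
$X^k$ be the multiset that contains each $a$ exactly $P_a(k)$ times. Then $X^k$ has $3k$
elements, their sum is $0$, and
\begin{equation}\label{E:X}
Q_a(k)+3ka_+=\sum_{y\in X^k}(a-y)_+=3ka+\sum_{y\in X^k}(y-a)_+ .
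\end{equation}

We claim that for all $a\geq0$,
\begin{equation}\label{E:count}
\#\{y\in X^k:y\geq a\}\ \geq\ \#\{i\le k:\ga_i\geq a\},
\quad\text{with equality if }a>\ga_{k+1}.
\end{equation}
For $a\geq1$ the two sides are $Q_{a-1}(k)-Q_a(k)$ and $\min\{k,\ga'_a\}$, so this is
Lemma~\ref{L:arms}. Let $a=0$ and $l=\ell(\ga)$. If $k\le l$, the claim follows from the
case $a=1$. If $k>l$, then $Q_0(k)=Q_0(l)$ by Lemma~\ref{L:arms}. The number of negative
elements of $X^k$ is therefore
$$Q_0(k)-Q_{-1}(k)\le Q_0(l)-Q_{-1}(l)\le 2l,$$
because $X^l$ has at least $l$ positive elements. This proves \eqref{E:count}.

By \eqref{E:count}, the $k$ largest elements of $X^k$ are $\ga_1,\ldots,\ga_k$, and the
others are at most $\ga_{k+1}$. By symmetry, the $k$ smallest are
$-\al_1,\ldots,-\al_k$, and the others are at least $-\al_{k+1}$. Hence
\begin{equation}\label{E:split}
X^k=\{-\al_1,\ldots,-\al_k\}\cup x^k\cup\{\ga_1,\ldots,\ga_k\},
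\end{equation}
where $x^k$ has the range and the sum required in the definition.

Conversely, take any sequence $x$ with these ranges and sums. Define $Q_a(k)$ by
\eqref{E:split} and \eqref{E:X}, with $Q_a(0)=0$. For large $k$ we have $Q_a(k)=\be_a$.
So these numbers come from a configuration if and only if all the would-be
multiplicities $n_k(a)=2Q_a(k)-Q_a(k-1)-Q_a(k+1)$ are non-negative. The configuration is
then unique, and it is admissible by \eqref{E:X}. We compute
\begin{multline*}
n_k(a)=(\ga_k-a)_+-(\ga_{k+1}-a)_++(-\al_k-a)_+-(-\al_{k+1}-a)_+\\
+2S_k(a)-S_{k-1}(a)-S_{k+1}(a).
\end{multline*}
This function vanishes for $a\geq\ga_k$ and for $a\le-\al_k$. Between these points it is
concave, except at the elements of $x^k$, where it equals $\pi_k(a)$. Thus all the $n_k$
are non-negative exactly when $x$ is a pattern.

Finally, if $n_k(a)>0$, then $-\al_k<a<\ga_k$, so $P_a(k)$ is the multiplicity of $a$ in
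$x^k$. Since $G(P,h)=G(h,P)$ and $G(P,0)=1$, we get $\Gamma(\rho)=\Gamma(x)$.
\end{proof}

\begin{theorem}\label{T:diff}
For partitions $\al,\ga$ of the same size, the differences
$$F^0_{\al,\ga}=F_{\al,\ga}-[2]F_{\al^-,\ga^-}+F_{\al^{--},\ga^{--}},\qquad
F^1_{\al,\ga}=F_{\al,\ga}-F_{\al-2e_1,\,\ga-e_1-e_2}$$
are sums of Gaussian products, given explicitly in the proof. Moreover
$0\le\langle F^0_{\al,\ga}\rangle_r\le\langle F_{\al,\ga}\rangle_r$ for all $r$.
\end{theorem}

\begin{proof}
In a pattern of type $(\al,\ga)$ we have $x^1=\{y\}$ with $y=\al_1-\ga_1$. The factor of
$\Gamma(x)$ for $k=1$ is $[P+1]$, where $P=\pi_1(y)=\ga_1-\ga_2-S_2(y)$. Since $S_2(y)$
is at least $0$ and at least $\al_2-\ga_2-y$, we have $P\le\ga_1-\ga_2$ and
$P\le\al_1-\al_2$. Subtracting $j$ from both $\al_1$ and $\ga_1$ lowers $P$ by $j$ and
changes nothing else in the definition. So the patterns of type $(\al-je_1,\ga-je_1)$ are
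the patterns of type $(\al,\ga)$ with $P\geq j$. As $[P+1]-[2][P]+[P-1]=0$ for $P\geq1$,
$$F^0_{\al,\ga}=\sum_{x:\ P=0}\Gamma(x).$$
This proves both assertions about $F^0_{\al,\ga}$.

Now let $x$ be a pattern of type $(\al-2e_1,\ga-e_1-e_2)$, with $x^1=\{y\}$. Let $x^+$ be
obtained by replacing $y$ by $y+1$. It has the ranges and sums required for the type
$(\al,\ga)$. In passing from $x$ to $x^+$, the number $P$ increases by the number of
elements of $x^2$ greater than $y$. The value $\pi_2(a)$ increases by $1$ if $a>y$ and is
unchanged otherwise. The functions $\pi_k$ with $k\geq3$ are unchanged. So $x^+$ is a
pattern of type $(\al,\ga)$.

The identity $[b+h][c+h]-[b][c]=[h][b+c+h]$, with $b=P+1$ and $c=P'+1$, gives
$$G(P+h,1)\,G(P'+1,h)-G(P,1)\,G(P',h)=G(P+P'+h+1,1)\,G(P'+1,h-1).$$
Apply it once for each distinct element $a>y$ of $x^2$, in increasing order, with $h$ the
multiplicity of $a$ and $P'=\pi_2(a)$. This writes $\Gamma(x^+)-\Gamma(x)$ as a
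telescoping sum of at most two Gaussian products. Then $F^1_{\al,\ga}$ is the sum of
these products over all $x$, plus the weights of the patterns of type $(\al,\ga)$ that
are not of the form $x^+$.
\end{proof}

For the second theorem we need configurations for which one of the $w_a$ is negative.
Theorem~\ref{T:fusion} does not apply to them.

\begin{definition}
Fix $m\geq1$ and $L\geq0$. Let $\kappa,\xi,\eta$ be partitions with $\ell(\xi)\le m$. Put
$w^*=e_{-1}-e_{m-1}+3e_m$ and
$$\be^*_{-i}=\sum_{k\geq i}\kappa_k\quad(i\ge1),\qquad
\be^*_{m-i}=|\kappa|+\sum_{k\geq i}\xi_k\quad(1\le i\le m),\qquad
\be^*_{m+i}=\sum_{k>i}\eta_k\quad(i\geq0).$$
A \emph{short configuration} for $(\kappa,\xi,\eta)$ is an admissible configuration of
type $(w^*,\be^*)$ in which no part exceeds $L$. We denote by $D(\kappa,\xi,\eta)$ the
sum of the weights of the short configurations.
\end{definition}

\begin{theorem}\label{T:factor}
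Let $m\geq1$, $\ell(\ze)\le m$ and $|\al|+|\ze|=|\eta|$. If
$\max\{\eta_1,\al_2+\ze_1\}\le L<\al_1-\ze_1$, then
$$A(\al,\ze,\eta)=\sum_{\xi\subseteq\ze}s_{\ze/\xi}[W]\,D(\bar\al,\xi,\eta).$$
\end{theorem}

\begin{proof}
Let $\rho\in\mathcal C(\al,\ze,\eta)$. For $1\le i\le m$, let $l_i$ be the largest part
of $\rho^{m-i}$. Put $l_{m+1}=\al_1$ and
\begin{equation}\label{E:xi}
\xi_i=\ze_{i+1}+l_{i+1}-l_i\qquad(1\le i\le m).
\end{equation}
By Lemma~\ref{L:arms}, $\xi_m=\al_1-l_m\geq0$. Let $\sigma$ be obtained from $\rho$ by
deleting one part $l_i$ from $\rho^{m-i}$ for each $i$. Then
$|\sigma^{m-i}|-|\sigma^{m-i-1}|=\xi_i$.

Write $T_a(j)=\be_a-Q_a(j)=\sum_k(\rho^a_k-j)_+$. We have
\begin{equation}\label{E:PT}
\begin{aligned}
P_{m-i}(j)&=\ze_i-\ze_{i+1}+2T_{m-i}(j)-T_{m-i-1}(j)-T_{m-i+1}(j)\quad(1\le i<m),\\
P_0(j)&=\ze_m-(l_{m+1}-j)+2T_0(j)-T_{-1}(j)-T_1(j).
\end{aligned}
\end{equation}

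\smallskip\noindent
{\sc Step 1.} \emph{The deleted parts exceed $L$.} Put $j=l_i$ in \eqref{E:PT}. We have
$T_{m-i}(l_i)=0$, and $T_{m-i-1}(l_i)\geq l_{i+1}-l_i$ if $i<m$. So for all $i\le m$,
$$0\le P_{m-i}(l_i)\le\ze_i-\ze_{i+1}-(l_{i+1}-l_i)=\ze_i-\xi_i .$$
By \eqref{E:xi} and descending induction on $i$, the inequalities $\xi_i\le\ze_i$ give
\begin{equation}\label{E:long}
l_i\geq\al_1-\ze_i>L .
\end{equation}

\smallskip\noindent
{\sc Step 2.} \emph{No part of $\sigma$ exceeds $L$.} By Lemma~\ref{L:arms}, the parts of
$\sigma^a$ are at most $\al_2$ for $a<0$, and at most $\eta_1$ for $a\geq m$. Suppose
that some $\sigma^a$ with $0\le a<m$ has a part $\geq J$, where $J=\al_2+\ze_1+1\le L+1$.
For $j\le J$ and $0\le a<m$, put
$$E_a(j)=Q(\sigma^a,j)-Q(\sigma^{a-1},j).$$
By \eqref{E:long}, $Q(\sigma^a,j)=Q_a(j)-j$ for these $a$ and $j$. Hence
$E_{a+1}(j)-E_a(j)=P_a(j)\geq0$ for $0\le a\le m-2$. Also $E_0(\al_2)\geq0$ by
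Lemma~\ref{L:arms}, and so $E_a(\al_2)\geq0$ for $0\le a<m$.

For $\al_2<j\le J$, let $a(j)$ be the least $a\geq0$ such that $\sigma^a$ has a part
$\geq j$. Then $a(j)<m$, and $a(j)$ is weakly increasing in $j$. The partition
$\sigma^{a(j)-1}$ has no part $\geq j$, so $E_{a(j)}(j)\geq E_{a(j)}(j-1)+1$. By
induction on $j$ we get $E_a(j)\geq j-\al_2$ for $a(j)\le a<m$. Writing $a(J)=m-i$, we
obtain
$$\ze_1+1\le E_{m-i}(J)\le|\sigma^{m-i}|-|\sigma^{m-i-1}|=\xi_i\le\ze_i ,$$
a contradiction.

\smallskip\noindent
{\sc Step 3.} \emph{The weight factors.} Consider any configuration $\rho$ of type
$(w,\be)$ whose only parts greater than $L$ are one part $l_i$ in each $\rho^{m-i}$,
$1\le i\le m$, with $l_m\le\al_1$. Define $\xi$ and $\sigma$ as above. For $j\le L$, each
long part contributes $j$ to $Q_{m-i}(j)$. Since
$$w+e_{-1}-e_0-e_{m-1}+e_m=w^*,$$
the vacancy numbers of $\rho$ for $w$ and of $\sigma$ for $w^*$ agree when $j\le L$. At
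the long parts, \eqref{E:PT} gives
\begin{align*}
P_{m-i}(l_i)&=\ze_i-\ze_{i+1}-(l_{i+1}-l_i)_+-(l_{i-1}-l_i)_+\\
&=\min\{\ze_i,\xi_{i-1}\}-\max\{\ze_{i+1},\xi_i\},
\end{align*}
where the terms involving $l_0$ and $\xi_0$ are omitted. These $m$ numbers are all
non-negative if and only if there are integers $p_1,\ldots,p_m$ with
\begin{equation}\label{E:inter}
\max\{\ze_{i+1},\xi_i\}\le p_i\le\min\{\ze_i,\xi_{i-1}\}.
\end{equation}
The inequalities \eqref{E:inter} say that $\xi$ and $p$ are partitions and that $p/\xi$
and $\ze/p$ are horizontal strips. So their solutions are the semistandard tableaux of
shape $\ze/\xi$ on two letters. The $p_i$ vary independently, so if there is a solution,
then $s_{\ze/\xi}[W]$ equals $\prod_i[P_{m-i}(l_i)+1]$ times a power of $q$. This power
is $1$, since both expressions are invariant under $q\mapsto q^{-1}$.

Thus $\rho$ is admissible if and only if $\xi\subseteq\ze$ is a partition with
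$s_{\ze/\xi}[W]\neq0$ and $\sigma$ is a short configuration for $(\bar\al,\xi,\eta)$. In
that case $\Gamma(\rho)=s_{\ze/\xi}[W]\,\Gamma(\sigma)$.

By Steps 1 and 2, every element of $\mathcal C(\al,\ze,\eta)$ has the form considered in
Step~3. Conversely, every such pair $(\xi,\sigma)$ arises from exactly one $\rho$.
Indeed, \eqref{E:xi} determines the $l_i$, and they satisfy \eqref{E:long} and
$l_m\le\al_1$ because $0\le\xi_i\le\ze_i$. The theorem now follows from
Proposition~\ref{P:ferm}.
\end{proof}

\section{Combinatorial rules for the Kronecker coefficients}

In this section we deduce the rule for three rows from Theorem~\ref{T:diff}, and the rule
that removes two rows from Theorem~\ref{T:factor}. Fix $\la,\nu\vdash n$.

For $|\al|=|\ga|$, let $\T_{\al,\ga}$ be the set of semistandard tableaux of shape
$\la/\al$ and content $\nu-\ga$ with the following property. If $a_1,a_2,\ldots$ are the
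entries, read from right to left in each row and from the top row down, then all the
\emph{running weights} $\ga+e_{a_1}+\cdots+e_{a_j}$ are partitions. By the
Littlewood--Richardson rule,
$$M_{\al,\ga}:=|\T_{\al,\ga}|=\langle s_{\la/\al},s_{\nu/\ga}\rangle .$$
For $T\in\T_{\al,\ga}$, let $u(T)$ be the number of $2$'s in the first row, and let
$v(T)$ be the number of $1$'s in the second row. The condition on running weights gives
$u(T)\le\ga_1-\ga_2$, and column strictness gives $v(T)\le\al_1-\al_2$.

\begin{definition}
A tableau $T\in\T_{\al,\ga}$ is a \emph{Kronecker tableau} if $u(T)=\ga_1-\ga_2$ or
$v(T)=\al_1-\al_2$. We write $k_{\al,\ga}$ for the number of Kronecker tableaux in
$\T_{\al,\ga}$.
\end{definition}

For $\al=\ga$ this is the definition in \cite{bo}. The next lemma extends
\cite[Lemma~3.1]{bo} and is proved in the same way.

\begin{lemma}\label{L:bo}
If $|\al|=|\ga|\geq1$ and $\al_1+\ga_1\le\la_1+1$, then
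$k_{\al,\ga}=M_{\al,\ga}-M_{\al^-,\ga^-}$.
\end{lemma}

\begin{proof}
If $\al_1=\al_2$ or $\ga_1=\ga_2$, then every tableau is a Kronecker tableau and
$M_{\al^-,\ga^-}=0$. Assume that neither holds, and let $T\in\T_{\al^-,\ga^-}$. The first
row of $T$ has at most $\ga^-_i-\ga^-_{i+1}$ entries equal to $i+1$, hence at most
$\ga_1-1$ entries other than $1$. It has $\la_1-\al_1+1\geq\ga_1$ boxes, so it begins
with a $1$. Deleting that box gives an element of $\T_{\al,\ga}$ with $u<\ga_1-\ga_2$ and
$v<\al_1-\al_2$. Conversely, we may add a $1$ in position $(1,\al_1)$ to any such
element. The inequality for $v$ keeps the columns strict, and the inequality for $u$
ensures that the running weights are still partitions.
\end{proof}

\begin{definition}
Let $S\in\T_{\al,\ga}$ be a Kronecker tableau with $\al_1>\al_2$ and $\ga_1>\ga_2$. We
define $\varphi(S)$ by one of two moves.
\begin{itemize}
\item[(A)] If $u(S)=\ga_1-\ga_2$, erase the leftmost $2$ of the first row and slide the
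$1$'s of that row one box to the right.
\item[(B)] If $u(S)<\ga_1-\ga_2$, then $v(S)=\al_1-\al_2>0$. Delete the first box of the
second row, which contains a $1$.
\end{itemize}
\end{definition}

\begin{lemma}\label{L:phi}
The map $\varphi$ is injective. The tableau $\varphi(S)$ is a Kronecker tableau in
$\T_{\al+e_1,\ga+e_2}$ in case {\rm(A)}, and in $\T_{\al+e_2,\ga+e_1}$ in case {\rm(B)}.
\end{lemma}

\begin{proof}
Move (A) does not increase the entry in any remaining box of the first row, so the
columns stay strict. The running weights increase by $e_2$ until the first $2$ of $S$ is
read, and they are unchanged from then on. They are partitions because $\ga_1>\ga_2$.
Under move (B), the running weights increase by $e_1$ until the deleted box is reached,
and they are unchanged from then on. So $\varphi(S)$ lies in the stated set.

After move (A), $u$ attains its new upper bound $\ga_1-\ga_2-1$. After move (B), $v$
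attains its new upper bound $\al_1-\al_2-1$, while $u$ does not attain its upper bound.
Thus $\varphi(S)$ is a Kronecker tableau, and it determines which move was used. Each
move is clearly reversible.
\end{proof}

To decide whether a tableau is in the image of $\varphi$, one undoes the move and checks
the result. For $T\in\T_{\al,\ga}$ define
$$\operatorname{wt}(T)=\begin{cases}
F^0_{\al,\ga}&\text{if $T$ is not a Kronecker tableau},\\
F^1_{\al,\ga}&\text{if $T=\varphi(S)$ by move (A)},\\
F^1_{\ga,\al}&\text{if $T=\varphi(S)$ by move (B)},\\
F_{\al,\ga}&\text{otherwise}.
\end{cases}$$
By Proposition~\ref{P:pattern} and Theorem~\ref{T:diff}, this is an explicit sum of
Gaussian products.

\begin{theorem}\label{T:three}
Let $\la,\mu,\nu\vdash n$, with $\mu=(\mu_1,\mu_2,\mu_3)$ and $p=\mu_2+\mu_3\geq1$.
\begin{itemize}
\item[(a)] If $\la_1\geq2\mu_2+\mu_3-1$, then $g_{\la,\mu,\nu}$ is the number of pairs
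$(T,\Phi)$ such that $T\in\T_{\al,\ga}$ for some $\al,\ga\vdash p$ and $\Phi$ is a
$(\mu_2-\mu_3)$-marked forest on $\operatorname{wt}(T)$.
\item[(b)] If $\ell(\la)\geq2\mu_2+\mu_3-1$, then $g_{\la,\mu,\nu}$ is the number of such
pairs formed with $\la',\nu'$ in place of $\la,\nu$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (b) follows from (a), since $g_{\la,\mu,\nu}=g_{\la',\mu,\nu'}$. To prove (a), write
$\langle\,\cdot\,\rangle$ for $\langle\,\cdot\,\rangle_{\mu_2-\mu_3}$. By
\eqref{E:inner},
$$(s_\la*s_\nu)(x_1,x_2,x_3)
=\sum_{\al,\ga}M_{\al,\ga}\,x_1^{n-|\al|}\,(s_\al*s_\ga)(x_2,x_3).$$
Multiply by $\Delta(x)$ and take the coefficient of $x^\mu$. Every pair of partitions of
$p-1$ is $(\al^-,\ga^-)$ for exactly one pair $\al,\ga\vdash p$, and similarly for $p-2$.
Hence
$$g_{\la,\mu,\nu}=\sum_{\al,\ga\vdash p}\Bigl\langle M_{\al,\ga}F_{\al,\ga}
-M_{\al^-,\ga^-}[2]F_{\al^-,\ga^-}
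+M_{\al^{--},\ga^{--}}F_{\al^{--},\ga^{--}}\Bigr\rangle .$$
Put $\delta_{\al,\ga}=M_{\al,\ga}-M_{\al^-,\ga^-}$. Eliminating the middle term by the
definition of $F^0_{\al,\ga}$ gives
\begin{equation}\label{E:delta}
g_{\la,\mu,\nu}=\sum_{\al,\ga\vdash p}\Bigl(\delta_{\al,\ga}\langle F_{\al,\ga}\rangle
+(M_{\al,\ga}-\delta_{\al,\ga})\langle F^0_{\al,\ga}\rangle\Bigr)
-\sum_{\al,\ga\vdash p-1}\delta_{\al,\ga}\langle F_{\al^-,\ga^-}\rangle .
\end{equation}

We claim that $\delta_{\al,\ga}$ may be replaced by $k_{\al,\ga}$ throughout
\eqref{E:delta}. By Theorem~\ref{T:diff}, a pair contributes to the first sum only if
$\langle F_{\al,\ga}\rangle=g_{\al,(\mu_2,\mu_3),\ga}$ is not zero. Then
$\al_1+\ga_1\le p+\mu_2\le\la_1+1$ by \eqref{E:mur}. A pair contributes to the second sum
only if $\mu_3\geq1$ and $g_{\al^-,(\mu_2-1,\mu_3-1),\ga^-}\neq0$. Then
$\al_1+\ga_1\le p+\mu_2-1$ by \eqref{E:mur}. In both cases Lemma~\ref{L:bo} applies,
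which proves the claim.

After this replacement, the first sum has a term $\langle F_{\al,\ga}\rangle$ for each
Kronecker tableau and a term $\langle F^0_{\al,\ga}\rangle$ for each other tableau. The
second sum has a term $\langle F_{\al^-,\ga^-}\rangle$ for each $S\in\T_{\al,\ga}$ in the
domain of $\varphi$ with $|\al|=p-1$. Combine the term of $S$ with the term of
$\varphi(S)$. By Lemma~\ref{L:phi}, no term is used twice. For moves (A) and (B)
respectively we have
$$F_{\al+e_1,\ga+e_2}-F_{\al^-,\ga^-}=F^1_{\al+e_1,\ga+e_2},\qquad
F_{\al+e_2,\ga+e_1}-F_{\al^-,\ga^-}=F^1_{\ga+e_1,\al+e_2}.$$
Therefore $g_{\la,\mu,\nu}=\sum_T\langle\operatorname{wt}(T)\rangle$, as asserted.
\end{proof}

\begin{note}
Let $\mu_3=0$. Then $\langle F_{\al,\ga}\rangle_p$ is $1$ if $\al=\ga$ and $0$ otherwise.
It follows that $\langle\operatorname{wt}(T)\rangle_p$ is $1$ if $T$ is a Kronecker
tableau with $\al=\ga$, and $0$ otherwise. So in this case Theorem~\ref{T:three} is
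\cite[Theorem~3.2]{bo}.
\end{note}

\begin{example}
Let $\la=\nu=(3,2,1)$ and $\mu=(4,1,1)$. Only the pairs with $\{\al,\ga\}=\{(2),(1,1)\}$
contribute, and for them $F_{\al,\ga}=1$. There are six tableaux:
$$\young(::1,13,2)\quad\young(::1,12,3)\quad\young(::3,11,2)\quad
\young(:12,:2,3)\quad\young(:12,:3,2)\quad\young(:22,:3,1)$$
The first two arise by move (A) and have weight $F^1_{(2),(1,1)}=0$. The other four have
weight $1$. Hence $g_{\la,\mu,\nu}=4$.
\end{example}

We turn to the second rule.

\begin{theorem}\label{T:tail}
Let $\la,\mu,\nu\vdash n$ with $\ell(\mu)\geq3$. Put $\tau=(\mu_3,\mu_4,\ldots)$,
$m=\ell(\tau)$ and $L=\max\{\nu_1,\la_2+\mu_3\}$. Let $d(\kappa,\xi,\eta)$ be the number
of pairs $(\sigma,\Phi)$ such that $\sigma$ is a short configuration for
$(\kappa,\xi,\eta)$ and $\Phi$ is a $(\mu_1-\mu_2)$-marked forest on $\Gamma(\sigma)$. If
$\la_1>|\tau|+\mu_3+L$, then
$$g_{\la,\mu,\nu}=\sum_{\kappa,\xi,\eta}d(\kappa,\xi,\eta)\,
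\bigl\langle s_{\bar\la/\kappa}*s_{\nu/\eta},\ s_{\tau/\xi}\bigr\rangle .$$
The sum is over all $\kappa\subseteq\bar\la$, $\xi\subseteq\tau$ and $\eta\subseteq\nu$
for which the three skew shapes have the same size.
\end{theorem}

\begin{proof}
Let $Z=z_1+\cdots+z_m$, and evaluate $s_\la*s_\nu$ at $x_1,x_2,z_1,\ldots,z_m$. For these
variables,
$$\Delta=(1-x_2/x_1)\,\Delta(z)\prod_{i,j}(1-z_j/x_i),$$
and the last product becomes $\Omega[-WZ]$ when $(x_1,x_2)=(q,q^{-1})$. So
$g_{\la,\mu,\nu}=\langle R\rangle_{\mu_1-\mu_2}$, where $R$ is the coefficient of
$s_\tau[Z]$ in $\Omega[-WZ]\,(s_\la*s_\nu)[W+Z]$. The Schur functions $s_\pi[Z]$ with
$\pi\not\subseteq\tau$ span an ideal. We may compute $R$ modulo this ideal, and we write
$\equiv$ for congruence.

By \eqref{E:inner},
$$(s_\la*s_\nu)[W+Z]\equiv\sum_{|\la/\al|\le|\tau|}
\bigl\langle s_\al[WY]\,s_{\la/\al}[ZY],\,s_\nu[Y]\bigr\rangle .$$
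Here $\al=(\la_1-k,\kappa)$ with $k\le|\tau|$ and $\kappa\subseteq\bar\la$. Since
$\la_1-|\tau|>\la_2$, the first row of $\la/\al$ shares no column with the other rows.
Thus $s_{\la/\al}=h_k\,s_{\bar\la/\kappa}$. Using
$h_k[ZY]=\sum_{\ze\vdash k}s_\ze[Z]s_\ze[Y]$ and \eqref{E:inner}, we obtain
$$(s_\la*s_\nu)[W+Z]\equiv\sum_{\kappa,\eta}(s_{\bar\la/\kappa}*s_{\nu/\eta})[Z]
\sum_{\ze\subseteq\tau}A\bigl((\la_1-|\ze|,\kappa),\ze,\eta\bigr)\,s_\ze[Z],$$
where $\kappa\subseteq\bar\la$, $\eta\subseteq\nu$ and $|\eta|=\la_1+|\kappa|$.

For every term of this sum we have $\eta_1\le L$, $\kappa_1+\ze_1\le L$, and
$\la_1-|\ze|-\ze_1>L$. So Theorem~\ref{T:factor} applies. Together with the skew Cauchy
identity, it shows that the inner sum is
$$\sum_{\xi\subseteq\ze\subseteq\tau}D(\kappa,\xi,\eta)\,s_{\ze/\xi}[W]\,s_\ze[Z]
\ \equiv\ \Omega[WZ]\sum_{\xi\subseteq\tau}D(\kappa,\xi,\eta)\,s_\xi[Z].$$
The factor $\Omega[WZ]$ cancels $\Omega[-WZ]$. Therefore
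$$R=\sum_{\kappa,\xi,\eta}D(\kappa,\xi,\eta)\,
\bigl\langle s_{\bar\la/\kappa}*s_{\nu/\eta},\,s_{\tau/\xi}\bigr\rangle .$$
Since $\langle D(\kappa,\xi,\eta)\rangle_{\mu_1-\mu_2}=d(\kappa,\xi,\eta)$, the proof is
complete.
\end{proof}

\begin{example}
Let $\la=(6,1)$, $\nu=(3,3,1)$ and $\tau=(1)$, so that $m=1$ and $L=3$. Altogether there
are two short configurations $(\sigma^{-1},\ldots,\sigma^3)$:
$$\begin{array}{lll}
(\kappa,\xi,\eta)=(\emptyset,\emptyset,(3,3)):&
\bigl(\emptyset,\emptyset,(3,3),(3),\emptyset\bigr),&\Gamma=[1],\\[2pt]
(\kappa,\xi,\eta)=((1),(1),(3,3,1)):&
\bigl((1),(2),(3,3,1),(3,1),(1)\bigr),&\Gamma=G(1,2)=[3].
\end{array}$$
Both inner products equal $1$. Hence $g_{\la,\mu,\nu}=1$ for $\mu=(3,3,1)$ and for
$\mu=(4,2,1)$, and $g_{\la,\mu,\nu}=0$ for $\mu=(5,1,1)$.
\end{example}

\section{Applications of the Combinatorial Rules}

In this section we list families of coefficients that the two rules cover, and we examine
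how far the hypotheses could be relaxed. Partitions are written in unary. Our tableaux,
patterns and configurations have size polynomial in $n$ and can be recognized in
polynomial time. For each Gaussian product $\Gamma$ that occurs,
$\langle\Gamma\rangle_r$ can be computed in polynomial time by expanding $\Gamma$. So the
count in Theorem~\ref{T:three} and the numbers $d(\kappa,\xi,\eta)$ are in $\SP$.

\subsection{Families with a positive rule}

\begin{cor}
If $\mu\vdash n$ has three rows and $n>(2\mu_2+\mu_3-2)^2$, then Theorem~\ref{T:three}
gives $g_{\la,\mu,\nu}$ for all $\la,\nu\vdash n$. Computing these coefficients is in
$\SP$.
\end{cor}

\begin{proof}
We have $\la_1\ell(\la)\geq n$, so \eqref{E:H1} holds.
\end{proof}

\begin{cor}\label{C:families}
Assume \eqref{E:H2}. In each of the following cases $g_{\la,\mu,\nu}$ has a positive
combinatorial rule, and computing it is in $\SP$.
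\begin{itemize}
\item[(a)] $\mu$ has at most four rows.
\item[(b)] $\mu=(\mu_1,\mu_2,2^i,1^j)$ is a double hook.
\item[(c)] $\mu=(\mu_1,\mu_2,\mu_3,1^j)$.
\item[(d)] $\mu$ is arbitrary, and $\la_i-\la_{i+1}\geq|\tau|-1$ for $2\le i<\ell(\la)$.
\end{itemize}
\end{cor}

\begin{proof}
By \cite{lp} we may assume that $\ell(\mu)\geq3$, and we apply Theorem~\ref{T:tail}. In
cases (a)--(c), expand the three skew Schur functions by the Littlewood--Richardson rule.
What remains are Kronecker coefficients with one index contained in $\tau$. That index
has at most two rows in case (a) and at most two columns in case (b). So \cite{lp}
applies, in case (b) after conjugating two indices. In case (c) the index is a hook, and
\cite{bl} applies.

In case (d), a skew shape $\bar\la/\kappa$ with two boxes in one column has more than
$|\tau|$ boxes. So each $\bar\la/\kappa$ that occurs is a horizontal strip, and
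$s_{\bar\la/\kappa}$ is a product of functions $h_k$. The Garsia--Remmel rule \cite{gr}
writes $s_{\bar\la/\kappa}*s_{\nu/\eta}$ as a sum of products of skew Schur functions,
indexed by chains of partitions from $\eta$ to $\nu$. The Littlewood--Richardson rule
completes the count.
\end{proof}

When $\tau$ is small, the hypothesis \eqref{E:H2} excludes few pairs.

\begin{cor}
Let $t=t(n)=o(\sqrt n)$. Consider the pairs $\la,\nu\vdash n$ such that \eqref{E:H2}
holds for every $\mu$ with $|\tau|\le t$, possibly after exchanging $\la$ and $\nu$.
Their proportion among all pairs tends to $1$ as $n\to\infty$.
\end{cor}

\begin{proof}
It suffices that $\la_1-\la_2>3t$, $\nu_1-\nu_2>3t$ and $|\la_1-\nu_1|>2t$. Let $p(n)$ be
the number of partitions of $n$. The first condition holds for $p(n-3t-1)$ partitions,
and so does the second. By the Hardy--Ramanujan formula, $p(n-3t-1)/p(n)\to1$. Erd\H os
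and Lehner \cite{el} proved that $\la_1/\sqrt n$, suitably centered, has a continuous
limit distribution. So the third condition also holds with probability tending to $1$.
\end{proof}

\subsection{The limits of the hypotheses}

One would like to drop \eqref{E:H1} and \eqref{E:H2} altogether. We have not been able to
do this. For example, neither theorem applies when $\la=\nu$ is a large square and
$\mu=(\mu_1,\mu_2,1)$ with $\mu_2$ close to $n/2$. The next proposition shows that the
whole problem is already present just outside our two ranges.

\begin{prop}
Fix $d\geq3$ and a rational number $0<\varepsilon<1$. Suppose that computing
$g_{\la,\mu,\nu}$ is in $\SP$ for the triples with $\ell(\mu)\le d$ that satisfy
\eqref{E:H2} with its right side multiplied by $1-\varepsilon$. Then it is in $\SP$ for
all triples with $\ell(\mu)\le d$. For $d=3$, the same holds with \eqref{E:H1} in place
of \eqref{E:H2}.
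\end{prop}

\begin{proof}
We use a known rectangular symmetry; see \cite{bor}. Let $\la,\mu,\nu\vdash n$ with
$\ell(\mu)\le d$, and put $k=\lceil n/\varepsilon\rceil$. The number
$g_{\la,\mu,\nu}=g_{\la',\mu,\nu'}$ is the coefficient of
$s_\mu(x_1,\ldots,x_d)\,s_{\nu'}(y_1,\ldots,y_k)$ in $s_{\la'}[XY]$. Multiplying by the
product of the $dk$ variables $x_iy_j$ adds $(1^{dk})$ to $\la'$, $(k^d)$ to $\mu$, and
$(d^k)$ to $\nu'$. Hence
$$g_{\la,\mu,\nu}=g_{(dk,\la),\ \mu+(k^d),\ (k^d,\nu)} .$$
The new triple has size $O(n)$, and its first partition has first part $dk$. For this
triple the right side of \eqref{E:H2} is $dk+\la_1+2\mu_3+|\tau|\le dk+2n$. When $d=3$,
the right side of \eqref{E:H1} is $3k+2\mu_2+\mu_3-1\le dk+2n$. Since
$\varepsilon dk\geq3n$, we have $dk>(1-\varepsilon)(dk+2n)$. So the new triple satisfies
the relaxed hypothesis.
\end{proof}

\end{document}
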